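\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Fluctuation-Dissipation Theorem for Single Eigenstates of a Microcanonical Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Fluctuation-Dissipation Theorem is proved at fixed energy, and for individual eigenstates, of an isolated system of $N$ quantum spins. We assume only that each interaction involves a bounded number of spins and that the interaction energy of each spin is bounded. Outside a set of energy densities of arbitrarily small measure, at most a fraction $C\sqrt N e^{-cN\epsilon^2}$ of the eigenstates in an energy shell have site-averaged correlation and response spectra that violate the theorem, at the microcanonical temperature, by more than $\epsilon$. The factor $\sqrt N$ disappears on averaging over the energy, and the resulting accuracy $N^{-1/2}$ is optimal. The proof uses no eigenstate thermalization hypothesis, decay of correlations, translation invariance or equivalence of ensembles. It therefore covers integrable and localized systems, as well as mean-field systems with negative specific heat. For finite-range interactions the theorem is also obtained, with a weaker rate, at every energy density of positive temperature.
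\end{abstract}

\maketitle

\section{Introduction}

That equilibrium noise determines dissipation was first seen in Brownian motion \cite{einstein} and in electrical circuits \cite{nyquist}. Callen and Welton \cite{callen} and Kubo \cite{kubo} turned this observation into the Fluctuation-Dissipation Theorem (FDT), which is equivalent to the Kubo-Martin-Schwinger (KMS) condition. Their derivations start from the canonical ensemble. For an isolated finite system, Bonan\c{c}a \cite{bonanca} showed that the same identity holds between the Laplace transforms in energy of the microcanonical correlation and response spectra, each weighted by the density of states. The Laplace variable then takes the place of the inverse temperature. This identity is exact, but it mixes different energies. It does not say whether a system prepared in one energy shell, let alone in one eigenstate, obeys the FDT at a definite temperature.

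The usual answer relies on the eigenstate thermalization hypothesis (ETH), from which the FDT follows for each eigenstate of a chaotic system \cite{srednicki,dalessio}. This has been tested numerically \cite{khatami,noh} and extended to non-Abelian symmetries \cite{nohsu2}. However, the ETH is unproved for realistic models and false for integrable ones. Rigorous results come from the weak ETH, which states that most eigenstates reproduce canonical averages. It holds for translation-invariant systems in a single phase \cite{biroli,mori}. Finite-size bounds are known under exponential clustering, where the variance is $O(N^{-1}\ln^{d+1}N)$ in $d$ dimensions \cite{ks1}, and for long-range interactions above a threshold temperature \cite{ks2}. Applications to correlation functions appear in Ref.~\cite{alhambra}. Free-energy arguments also lead to the KMS condition, exactly for translation-invariant minimizers in infinite volume \cite{lanford} and approximately for metastable states of a Gibbs sampler \cite{bcv}. All these rigorous arguments take a canonical state or the canonical free energy as their reference. They do not reach the energies at which long-range systems have a nonconcave entropy \cite{barre,defenu}, because such shells are exponentially improbable in every canonical state. There the FDT has been observed in a classical mean-field model \cite{miceli}, but we know of no general proof.

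Our goal is to prove the FDT for typical eigenstates of an arbitrary few-body spin Hamiltonian, with the optimal dependence on $N$ and without any of these hypotheses. The correlation and response functions may each fluctuate macroscopically from one eigenstate to another. We show that the combination which the FDT sets to zero does not. Concentration of such equilibrium identities at all temperatures is known for classical spins from Chatterjee's use of Stein's method \cite{chatterjee}. We prove a quantum version in the Gaussian ensemble of Ref.~\cite{challa}. We then show that the entropy of every few-body Hamiltonian is regular enough to pass from that ensemble to a single shell.

The paper is organized as follows. In Sec.~II the FDT is derived and its optimality is shown in an example. In Sec.~III we prove the properties of the entropy used in that derivation and treat finite-range interactions at every energy. Section IV contains the conclusions, and the Appendix gives the locality bounds.

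\section{Derivation of the Fluctuation-Dissipation Theorem}

We consider $N$ spins of dimension $q$, set $\hbar=1$, and take
\begin{equation}
H=\sum_{|X|\le k}h_X,\qquad \Tr\,h_X=0,\qquad \sum_{X\ni x}\|h_X\|\le1\quad\text{for every site }x,
\label{H}
\end{equation}
where $h_X$ is Hermitian and acts on the set $X$ of sites. No geometry is assumed. Enlarging $k$ if necessary, we take $k\ge q^2$. Let $|n\rangle$ be any orthonormal eigenbasis, with energies $E_n\ge E_0\ge-N$. We discuss $E\le0$; the upper part of the spectrum, with negative temperatures, follows from $H\to-H$.

Let $\Gamma(E)$ be the number of levels $E_n\le E$. The microcanonical entropy and inverse temperature are
\begin{equation}
S(E)=\ln\Gamma(E),\qquad \beta(E)=\frac{S(E+\sqrt N)-S(E)}{\sqrt N}.
\label{beta}
\end{equation}
Fix a small $\delta>0$ and put $b=2\delta^{-1}\ln q$ and $w=8/\delta$. We write $\langle\cdot\rangle_E$ for the uniform average over the eigenstates in the shell $E-\Delta<E_n\le E$, where $\Delta$ is any width with $w\le\Delta\le\sqrt N$. The letters $C,c$ denote positive constants that depend only on $k,q,\delta$ and may change from line to line. Throughout, $N$ exceeds such a constant.

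The system is probed by pairs $(A_j,B_j)$ of Hermitian operators of norm at most one. The $j$th pair acts on a nonempty set $X_j$ of at most $k$ sites, and each site belongs to at most $k$ of these sets. We call such a family a \emph{probe}. With $B(t)=e^{iHt}Be^{-iHt}$, the response and correlation functions of an eigenstate are
\begin{equation}
\phi_n(t)=\frac1{iN}\sum_j\langle n|[A_j,B_j(t)]|n\rangle,\qquad
\mathcal C_n(t)=\frac1{2N}\sum_j\langle n|\{A_j,B_j(t)\}|n\rangle .
\end{equation}
Their spectra are $\tilde\phi_n(\omega)=(2\pi)^{-1}\int dt\,e^{-i\omega t}\phi_n(t)$, and likewise $\tilde{\mathcal C}_n(\omega)$. In these conventions, which are those of Ref.~\cite{bonanca}, the FDT reads $\tilde{\mathcal C}=\frac i2\coth(\beta\omega/2)\,\tilde\phi$. The spectra of a finite system are sums of delta functions, so we measure the violation of the FDT with a test function $f$:
\begin{equation}
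D_n(\beta)=\int d\omega\,f(\omega)\Big[2\sinh\frac{\beta\omega}2\;\tilde{\mathcal C}_n(\omega)-i\cosh\frac{\beta\omega}2\;\tilde\phi_n(\omega)\Big].
\label{D}
\end{equation}
Writing $f_s(\omega)=e^{s\omega}f(\omega)=\int dt\,\hat f_s(t)e^{i\omega t}$, we normalize $f$ by
\begin{equation}
\|f\|=\sup_{|s|\le b/2}\int dt\,\Lambda(t)\,|\hat f_s(t)|\le1,\qquad \Lambda(t)=e^{4k|t|}.
\label{norm}
\end{equation}
A Gaussian frequency window of any center and width, multiplied by any polynomial, has finite norm.

\emph{The violation as an operator.} Let $0\le\beta\le b$. For $0\le s\le1$ define $B_j^s=\int dt\,\hat f_{(s-1/2)\beta}(t)B_j(t)$, that is,
\begin{equation}
\langle m|B_j^s|n\rangle=f(\omega)\,e^{(s-1/2)\beta\omega}\langle m|B_j|n\rangle,\qquad \omega=E_m-E_n .
\end{equation}
Write $B_j^-=B_j^0$ and $B_j^+=B_j^1$. Then
\begin{equation}
\partial_sB_j^s=\beta[H,B_j^s],\qquad e^{-\beta H}B_j^+=B_j^-e^{-\beta H}.
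\label{shift}
\end{equation}
The bracket in (\ref{D}) is $e^{\beta\omega/2}$ times the spectrum of $N^{-1}\sum_jB_j(t)A_j$, minus $e^{-\beta\omega/2}$ times that of $N^{-1}\sum_jA_jB_j(t)$. Hence
\begin{equation}
ND_n(\beta)=\langle n|K|n\rangle,\qquad K=\sum_j\big(B_j^+A_j-A_jB_j^-\big).
\label{K}
\end{equation}
If $\overline{f(-\omega)}=-f(\omega)$, then $(B_j^+)^\dagger=-B_j^-$ and $K$ is Hermitian. Every $f$ equals $f^{(1)}+if^{(2)}$ with two functions of this kind and of no larger norm, so we first assume this symmetry. The Appendix shows that
\begin{equation}
\|B_j^s\|+\|[H,B_j^s]\|+\|[H,[H,B_j^s]]\|+\|[K,B_j^s]\|\le C.
\label{local}
\end{equation}
Since $\partial_\beta B_j^\pm=\pm\frac12[H,B_j^\pm]$ and there are at most $kN$ pairs, it follows that $|\partial_\beta D_n|\le C$.

\emph{Concentration in a Gaussian ensemble.} Fix an energy $E$, a real $\theta$ and $0\le\kappa\le C/N$. With $Q=H-E$, consider for $0\le u\le1$ the state
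\begin{equation}
\sigma=\exp\big[-\beta Q-(1+u)\kappa Q^2+u\theta K-\psi(u)\big],
\end{equation}
where $\psi(u)$ normalizes the trace. The function $\Tr(\sigma^{1-s}A_j\sigma^sB_j^s)$ equals $\Tr(\sigma A_jB_j^-)$ at $s=0$ and $\Tr(\sigma B_j^+A_j)$ at $s=1$. Differentiating in $s$ and using (\ref{shift}), we obtain
\begin{equation}
\Tr(\sigma K)=\sum_j\int_0^1ds\,\Tr\Big(\sigma^{1-s}A_j\sigma^s\big[u\theta K-(1+u)\kappa Q^2,\,B_j^s\big]\Big).
\label{stein}
\end{equation}
By H\"older's inequality, $|\Tr(\sigma^{1-s}A_j\sigma^sY)|\le\|Y\|$ for any $Y$. So the part containing $K$ contributes at most $C|\theta|$ for each $j$.

For the other part, let $Y'=[H,B_j^s]$ and $Y''=[H,Y']$. Then
\[
[Q^2,B_j^s]=2Y'Q+Y''=2QY'-Y''.
\]
Put $v^2=\Tr(\sigma Q^2)$. For $s\le1/2$ we use the first form and the bound
\[
\big|\Tr\big(Q\sigma^{1/2}\,\sigma^{1/2-s}A_j\sigma^sY'\big)\big|\le\|Q\sigma^{1/2}\|_2\,\|Y'\|=v\|Y'\|.
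\]
For $s\ge1/2$ we use the second form and group $\sigma^{1/2}Q$ in the same way. With (\ref{local}) this gives $|\Tr(\sigma K)|\le CN(|\theta|+\kappa v+\kappa)$. Therefore
\begin{equation}
\psi'(u)=\theta\,\Tr(\sigma K)-\kappa v^2\le CN|\theta|(|\theta|+\kappa v+\kappa)-\kappa v^2\le C(1+N\theta^2),
\end{equation}
where in the last step we maximized over $v$ and used $\kappa\le C/N$.

We integrate from $u=0$ to $1$ and use $\sum_ne^{\langle n|Y|n\rangle}\le\Tr\,e^Y$ for Hermitian $Y$. With $x_n=E_n-E$, the result is
\[
\sum_ne^{-\beta x_n-2\kappa x_n^2+\theta ND_n}\le e^{C_1(1+N\theta^2)}\sum_ne^{-\beta x_n-\kappa x_n^2}
\]
for a constant $C_1$ and all real $\theta$. Averaging over a centered Gaussian $\theta$ of variance $1/(4C_1N)$ yields
\begin{equation}
\sum_ne^{-\beta x_n-2\kappa x_n^2}\,e^{cN|D_n(\beta)|^2}\le C\sum_ne^{-\beta x_n-\kappa x_n^2}.
\label{gauss}
\end{equation}
By the Cauchy-Schwarz inequality this extends to general $f$, with a smaller $c$. The case $\kappa=0$ already gives the FDT for eigenstates drawn from any Gibbs state, including at a phase transition.

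\emph{Passage to a shell.} We need two facts about the spectrum, both proved in Sec.~III. The first is
\begin{equation}
\Gamma(E)-\Gamma(E-w)\ge\frac{\delta^2}{16}\,\Gamma(E)\qquad\text{for }E\le-\delta N.
\label{shell}
\end{equation}
The second is that there are a function $T\ge S$ and a set $\mathcal G\subset[E_0,-2\delta N]$, whose complement in $[E_0,0]$ has measure at most $4\delta N$, with the following properties. For $E\in\mathcal G$, we have $T=S$ at $E$ and at $E+\sqrt N$, we have $c\le\beta(E)\le b$, and
\begin{equation}
\big|T(E+x)-S(E)-\beta(E)\,x\big|\le C\,(1+x^2/N)\qquad\text{for all real }x.
\label{parabola}
\end{equation}

Let $E\in\mathcal G$ and $\beta=\beta(E)$. By (\ref{parabola}), $\Gamma(E+x)\le\Gamma(E)\exp[\beta x+C(1+x^2/N)]$. Take $\kappa=\kappa_0/N$ with a large enough constant $\kappa_0$, and group the levels on the right of (\ref{gauss}) into unit intervals. Summing the resulting Gaussian gives
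\begin{equation}
\sum_ne^{-\beta x_n-2\kappa x_n^2}\,e^{cN|D_n(\beta)|^2}\le C\sqrt N\,\Gamma(E).
\label{master}
\end{equation}
On the shell, $e^{-\beta x_n-2\kappa x_n^2}\ge e^{-2\kappa_0}$. By (\ref{shell}), the shell contains at least $c\,\Gamma(E)$ levels. The shell average of $e^{cN|D_n|^2}$ is therefore at most $C\sqrt N$.

To remove the factor $\sqrt N$, divide $[-N,0]$ into at most $\sqrt N+1$ intervals of length at most $\sqrt N$. In each interval $I$ that meets $\mathcal G$, choose $E_*\in I\cap\mathcal G$ and put $\beta_*=\beta(E_*)$. For $E\in I\cap\mathcal G$, apply (\ref{parabola}) around $E_*$ at the points $E$ and $E+\sqrt N$. This gives
\[
\Gamma(E)\ge c\,\Gamma(E_*)e^{\beta_*(E-E_*)},\qquad |\beta(E)-\beta_*|\le C/\sqrt N .
\]
In particular, $N|D_n(\beta(E))|^2\le2N|D_n(\beta_*)|^2+C$. A level belongs to the shell at $E$ only if $E\ge E_n$, so
\[
\int_{I\cap\mathcal G}\!dE\,\big\langle e^{cN|D_n(\beta(E))|^2/2}\big\rangle_E
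\le\frac C{\Gamma(E_*)}\sum_{|E_n-E_*|\le2\sqrt N}\!\!e^{cN|D_n(\beta_*)|^2}\int_{E_n}^\infty\!dE\,e^{-\beta_*(E-E_*)} .
\]
By (\ref{master}) and $\beta_*\ge c$, the right-hand side is at most $C\sqrt N$. Summing over $I$, we arrive at the main result.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $H$ satisfy (\ref{H}). There is a set $\mathcal G\subset[E_0,0]$, depending only on $H$ and $\delta$, whose complement in $[E_0,0]$ has measure at most $4\delta N$, and on which $c\le\beta(E)\le b$. For every probe and every $f$ with $\|f\|\le1$,}
\begin{align}
\big\langle e^{cN|D_n(\beta(E))|^2}\big\rangle_E&\le C\sqrt N\qquad\text{for every }E\in\mathcal G,
\label{main1}\\
\frac1N\int_{\mathcal G}dE\,\big\langle e^{cN|D_n(\beta(E))|^2}\big\rangle_E&\le C.
\label{main2}
\end{align}
\medskip

By Markov's inequality, the fraction of eigenstates in the shell with $|D_n|>\epsilon$ is at most $C\sqrt Ne^{-cN\epsilon^2}$, and at most $Ce^{-cN\epsilon^2}$ on average over the energy. Since $D_n$ is linear in the spectra, the microcanonical ensemble itself obeys the FDT at fixed energy. Its error is $O(\sqrt{\ln N/N})$ at each $E\in\mathcal G$ and $O(N^{-1/2})$ on average. More generally, by Jensen's inequality, any subset containing a fraction $e^{-R}$ of the shell has mean square error at most $C(R+\ln N)/N$.

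The same eigenstates work for all frequencies in a bounded range. Indeed, let $f^\nu(\omega)=e^{-(\omega-\nu)^2}$ with $|\nu|\le W$. Then $\sup_\nu|D_n[f^\nu]|\le|D_n[f^0]|+\int_{-W}^Wd\nu\,|D_n[\partial_\nu f^\nu]|$. By convexity, (\ref{main1}) and (\ref{main2}) hold for this supremum, with constants that also depend on $W$.

If $H$ is translation invariant, the $|n\rangle$ have definite momentum, and the probe consists of the translates of one pair, then all terms of the site average are equal. Theorem 1 is then the FDT for a single pair of local observables.

\subsection{Example: Independent Spins}

To see that the rate cannot be improved, take $H=\sum_x\sigma_x^z$ for an even number of spins $1/2$, with the product eigenbasis. Let $A_j=B_j=\sigma_j^x$ on the first half of the sites, and choose $f$ with $f(2)\ne f(-2)$. An up spin contributes to the spectrum of $A_jB_j(t)$ only at $\omega=-2$, and a down spin only at $\omega=2$. If $m$ spins of the first half are up, we find
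\begin{equation}
D_n(\beta)=2\,[f(2)-f(-2)]\cosh\beta\,\Big[\frac mN-\frac1{2(1+e^{2\beta})}\Big].
\end{equation}
This vanishes exactly when the first half has its thermal population. The probe on the second half gives $D_n'$, with $m$ replaced by the corresponding number $m'$. For every $\beta$, even one chosen separately for each eigenstate,
\begin{equation}
|D_n|+|D_n'|\ge2\,|f(2)-f(-2)|\,\frac{|m-m'|}N .
\end{equation}
The energy fixes $M=m+m'$. Given $M$, the number $m$ is hypergeometric, and $m-m'$ has variance $M(N-M)/(N-1)$. When $M/N$ stays away from $0$ and $1$, Stirling's formula shows that $|m-m'|\ge\epsilon N$ on a fraction at least $e^{-O(1+N\epsilon^2)}$ of the shell, for small $\epsilon$. Thus the accuracy $N^{-1/2}$ and the exponent $N\epsilon^2$ are both optimal, and some eigenstates must be excluded. The site average is also needed in general, since a single spin in a product eigenstate has a one-sided spectrum and violates the FDT at every finite $\beta$.

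\section{Microcanonical Entropy and Temperature}

We now prove (\ref{shell}) and (\ref{parabola}). The idea is to use the operator $K$ as a thermometer, much as the temperature of a classical system can be read from the average of a divergence \cite{rugh}. Filtered operators and integration by parts were recently used by Ji and Wang \cite{jiwang} to bound canonical variances from below without clustering. Here we need a bound on the counting function itself.

\emph{Spin flips change the energy.} Let $\mathbb E_x(Y)=\int dU\,UYU^\dagger$ be the Haar average over unitaries on site $x$, and let $\mathbb E_X=\prod_{x\in X}\mathbb E_x$. We can write $\mathbb E_x(Y)=\sum_{\mu=1}^{q^2}O_{x\mu}YO_{x\mu}$, where the $O_{x\mu}$ are an orthonormal Hermitian basis of the $q\times q$ matrices, divided by $\sqrt q$. Define
\begin{equation}
R_{mn}=\sum_x\int dU\,|\langle m|U|n\rangle|^2=\sum_{x,\mu}|\langle m|O_{x\mu}|n\rangle|^2 .
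\end{equation}
This matrix is symmetric. Since $\|[H,U]\|\le2$, it satisfies
\[
\sum_mR_{mn}=N,\qquad \sum_mR_{mn}(E_m-E_n)^2\le4N .
\]

Let $u\ge0$ be a function that vanishes above $-\delta N$, and write $u_n=u(E_n)$. If some $u_n\neq0$, put $\rho=u(H)^2/\sum_nu_n^2$ and $\xi_x^2=\int dU\,\|[U,\rho^{1/2}]\|_2^2$, with $U$ acting on $x$. Then $\|\rho-\mathbb E_x\rho\|_1\le2\xi_x$. Because $\mathbb E_Xh_X=0$, we get $|\Tr(\rho h_X)|\le2\|h_X\|\sum_{x\in X}\xi_x$. Hence $\delta N\le|\Tr(\rho H)|\le2\sum_x\xi_x$, and by Cauchy-Schwarz
\[
\sum_{m,n}R_{mn}(u_m-u_n)^2=\Big(\sum_x\xi_x^2\Big)\sum_nu_n^2\ge\frac{\delta^2N}4\sum_nu_n^2 .
\]
As $(u_m-u_n)^2\le u_m^2+u_n^2$, the pairs with $|E_m-E_n|>w$ contribute at most $8Nw^{-2}\sum_nu_n^2$. With $w=8/\delta$ we are left with
\begin{equation}
\sum_{|E_m-E_n|\le w}R_{mn}(u_m-u_n)^2\ge\frac{\delta^2N}8\sum_nu_n^2 .
\label{mix}
\end{equation}
When $u$ is the indicator of $(-\infty,E]$, the left-hand side is at most $2N[\Gamma(E)-\Gamma(E-w)]$. This proves (\ref{shell}).

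\emph{A maximum principle.} Let $0\le\beta\le b$, $\gamma=e^{-\beta H}$ and $G(E)=e^{-\beta E}\Gamma(E)$. We shall show that there is a length $\ell=c\sqrt N$ such that
\begin{equation}
\sup_{a\le E\le a'}G(E)\le C\,[G(a)+G(a')]\qquad\text{whenever }a<a'\le-\delta N,\ \ a'-a\le\ell .
\label{maxp}
\end{equation}
Take the probe $A_j=B_j=O_{x\mu}$ and $f=-g/2$, with $g(\omega)=\omega e^{-\omega^2}$. Then $K$ is Hermitian and (\ref{local}) holds. Moreover, $\langle n|K|n\rangle=\sum_mR_{mn}g(\omega)e^{-\beta\omega/2}$ with $\omega=E_m-E_n$. Define
\begin{equation}
\Phi(E)=\sum_{E_n\le E}e^{-\beta E_n}\langle n|K|n\rangle
=\sum_{E_n\le E<E_m}R_{mn}\,e^{-\beta(E_m+E_n)/2}g(E_m-E_n).
\label{flux}
\end{equation}
The second equality holds because $g$ is odd, so pairs with both energies at most $E$ cancel. In the last sum $(E_m+E_n)/2\ge E-\omega/2$, and therefore
\begin{equation}
0\le\Phi(E)\le CN\,G(E).
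\label{up}
\end{equation}

For a lower bound, let $E+1\le-\delta N$. Let $u$ equal $1$ below $E$ and $0$ above $E+1$, and be linear in between. Integrating (\ref{flux}) gives
\[
\int_E^{E+1}\Phi=\sum_{E_n<E_m}R_{mn}\,e^{-\beta(E_m+E_n)/2}g(\omega)\,(u_n-u_m).
\]
Every term is nonnegative. In the nonzero terms with $\omega\le w$, both energies are below $E+1+w$, and $g(\omega)\ge e^{-w^2}(u_n-u_m)$. By (\ref{mix}),
\begin{equation}
\int_E^{E+1}\Phi\ge cN\,G(E).
\label{low}
\end{equation}

It remains to show that $\Phi$ varies slowly. Let $\Pi_a$ project onto the energies at most $a$, and put $P=\Pi_{a'}-\Pi_a$. For any operator $F$, Eq.~(\ref{shift}) and cyclicity of the trace give
\begin{equation}
\Tr(P\gamma KF)=\sum_j\Big\{\Tr\big([P,B_j^-]\gamma A_jF\big)+\Tr\big(P\gamma A_j[F,B_j^-]\big)\Big\}.
\label{parts}
\end{equation}
We choose $F=\frac2\pi\arctan(K/\sqrt N)$, so that $\|F\|\le1$ and $KF\ge|K|-\sqrt N$. The representation $\arctan y=\int_0^\infty dt\,e^{-t}t^{-1}\sin ty$ and (\ref{local}) give $\|[F,B_j^-]\|\le C/\sqrt N$.

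For the first term in (\ref{parts}), note that $[\Pi_a,B_j^-]\gamma=-(V+V^\dagger)$ with $V=(1-\Pi_a)B_j^-\Pi_a\gamma$. This follows from (\ref{shift}) and $(B_j^+)^\dagger=-B_j^-$. Since $|f(\omega)|e^{-\beta\omega/2}\le Ce^{-\beta\omega}$ for $\omega>0$,
\[
\|V\|_1\le\sum_{E_n\le a}e^{-\beta E_n}\big\|(1-\Pi_a)B_j^-|n\rangle\big\|\le C\sum_{E_n\le a}e^{-\beta E_n}e^{-\beta(a-E_n)}=C\,G(a).
\]
The same holds at $a'$. Thus (\ref{parts}) yields
\begin{equation}
\Tr(P\gamma|K|)\le C\sqrt N\,\Tr(P\gamma)+CN[G(a)+G(a')].
\label{L1}
\end{equation}

Let $G_*$ be the supremum in (\ref{maxp}). Then $\Tr(P\gamma)=G(a')-G(a)+\beta\int_a^{a'}G\le(1+b\ell)G_*$. On $[a,a']$ we also have $\Phi\le\Phi(a)+\Tr(P\gamma|K|)$. Combining (\ref{up}), (\ref{low}) and (\ref{L1}), we obtain for $a\le E\le a'-1$
\[
G(E)\le C\,\frac{1+b\ell}{\sqrt N}\,G_*+C\,[G(a)+G(a')].
\]
For $a'-1<E\le a'$ we simply have $G(E)\le e^bG(a')$. If $\ell/\sqrt N$ is a small enough constant, the term in $G_*$ is absorbed, and (\ref{maxp}) follows.

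\emph{Semiconvexity of the entropy.} Define
\begin{equation}
T(E)=\max_{E'\ge E}\,[S(E')-b(E'-E)].
\end{equation}
This function is nondecreasing and $b$-Lipschitz, and $T\ge S$. Wherever $T>S$, its right derivative equals $b$. Since $0\le T\le N\ln q$ above $E_0$, the set $\{E\ge E_0:T(E)>S(E)\}$ has measure at most $N\ln q/b=\delta N/2$.

Take $a,a'$ as in (\ref{maxp}), and let $\beta\in[0,b]$ be the slope of the chord of $T$ on $[a,a']$. Put $t_0=T(a)-\beta a=T(a')-\beta a'$. For $E\in[a,a']$, let $E'$ attain the maximum that defines $T(E)$. If $E'\le a'$, then (\ref{maxp}) gives $T(E)-\beta E\le S(E')-\beta E'\le t_0+C_0$, with a constant $C_0>0$. If $E'>a'$, then $T(E)\le T(a')-b(a'-E)$, so $T(E)-\beta E\le t_0$. Hence $T$ exceeds its chord on $[a,a']$ by at most $C_0$.

We make this global by an argument of Hyers-Ulam type \cite{hyers}. On $I_0=[-2N,-\delta N]$ put
\[
\Psi(E)=T(E)+\lambda E^2,\qquad \lambda=8C_0/\ell^2\le C/N .
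\]
On any subinterval, let $\varphi$ be $\Psi$ minus its chord, and suppose that $\varphi$ has a positive maximum at $E$. Let $y$ be the smaller of $\ell/2$ and the distance from $E$ to the endpoints. Then
\[
\varphi(E)\le\tfrac12[\varphi(E-y)+\varphi(E+y)]+C_0-\lambda y^2 .
\]
The case $y=\ell/2$ contradicts maximality. So one of $\varphi(E\pm y)$ vanishes, and $\varphi(E)\le2C_0$. The convex envelope $\Psi_*$ of $\Psi$ on $I_0$ therefore satisfies
\begin{equation}
\Psi_*\le T+\lambda E^2\le\Psi_*+2C_0 .
\label{semi}
\end{equation}
In words, up to an additive error of order one, the curvature of the regularized entropy is at least $-C/N$.

Like $\Psi$, the function $\Psi_*$ is $C$-Lipschitz, so the positive measure $\mu=\Psi_*''$ has mass at most $C$. The Hardy-Littlewood maximal inequality states that the set of $E$ with $\mu([E-y,E+y])>\alpha y$ for some $y>0$ has measure at most a universal constant times $\mu(\mathbb R)/\alpha$. We choose $\alpha=C/N$ so that this measure is at most $\delta N$.

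Let $\mathcal G$ consist of the points of $[E_0,-2\delta N]$ that lie outside this set and have $T=S$ at both $E$ and $E+\sqrt N$. Its complement in $[E_0,0]$ has measure at most $4\delta N$. For $E\in\mathcal G$, the function $\Psi_*$ is differentiable at $E$, and for $E+x\in I_0$
\[
0\le\Psi_*(E+x)-\Psi_*(E)-\Psi_*'(E)\,x\le\alpha x^2 .
\]
Together with (\ref{semi}), this gives (\ref{parabola}) for $E+x\in I_0$, with the slope $\beta_1=\Psi_*'(E)-2\lambda E$ in place of $\beta(E)$. Setting $x=\sqrt N$ shows that $|\beta_1-\beta(E)|\le C/\sqrt N$, so we may replace $\beta_1$ by $\beta(E)$.

Now $\beta(E)$ is a chord slope of $T$, so $\beta(E)\le b$. Iterating (\ref{shell}) gives $\beta(E)\ge c$. Finally, if $E+x\notin I_0$, then $|x|\ge\delta N$, and the left-hand side of (\ref{parabola}) is at most $b|x|\le bx^2/(\delta N)$. This proves (\ref{parabola}) and completes the proof of Theorem 1.

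\emph{Finite-range interactions.} Suppose now that the sites form a cube in $\mathbb Z^d$, with open or periodic boundaries, and that $h_X=0$ when the diameter of $X$ exceeds $r$. Constants may now depend on $d$ and $r$. As shown in the Appendix, we may then use $\Lambda(t)=(1+|t|)^d$ in (\ref{norm}). A Gaussian window of width $1/\tau\le1$ with bounded center has norm $O(\tau^d)$, so the frequency resolution in Theorem 1 can shrink as a power of $N$.

The exceptional energies can also be removed, by a block decomposition of the kind used for the equivalence of ensembles \cite{tasaki}. Cut the cube into boxes of side of order $L=N^{1/(d+2)}$, and let $H'$ contain the terms that lie within a single box. Then $\|H-H'\|\le CN/L$, and the variance of $H'$ in any of its Gibbs states is at most $CNL^d$. Choose $\eta=CN^{(d+1)/(d+2)}$ so that it exceeds both $\|H-H'\|$ and twice the standard deviation.

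Let $E_0+\delta N\le E\le-\delta N$. The canonical mean of $H'$ vanishes at $\beta=0$. At $\beta=b$ it is at most $E_0+\eta+N\ln q/b\le E-2\eta$. Hence it equals $E-2\eta$ for some $\beta\in[0,b]$. By Chebyshev's inequality, $H'$ then lies in $[E-3\eta,E-\eta]$ with probability at least $3/4$. Corresponding eigenvalues of $H$ and $H'$ differ by at most $\eta$, so
\[
\Gamma(E)\ge\tfrac34\,e^{\beta(E-3\eta)}\,\Tr\,e^{-\beta H'}\ge\tfrac34\,e^{-4b\eta}\sum_ne^{-\beta(E_n-E)} .
\]
Inserting this and (\ref{shell}) in (\ref{gauss}) with $\kappa=0$, we obtain the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $H$ satisfy (\ref{H}) and have finite range on a cube in $\mathbb Z^d$. For every $E\in[E_0+\delta N,-\delta N]$ there is a $\beta\in[0,b]$ such that, for every probe and every $f$ with $\|f\|\le1$,}
\begin{equation}
\big\langle e^{cN|D_n(\beta)|^2}\big\rangle_E\le\exp\big(CN^{(d+1)/(d+2)}\big).
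\end{equation}
\medskip

Typical eigenstates thus obey the FDT with error $O(N^{-1/(2d+4)})$ at every such energy, whatever the disorder, and also at critical points and in coexistence regions.

\section{Conclusions}

For few-body spin systems, the microcanonical FDT of Ref.~\cite{bonanca}, a relation between Laplace transforms over all energies, has been sharpened to a relation within one energy shell and within almost every eigenstate of that shell. The temperature is the slope of the microcanonical entropy, and the accuracy $N^{-1/2}$ for single eigenstates is optimal. Neither chaos nor equivalence with a canonical ensemble is required.

The result has limits. It concerns site averages of local spectra, and not the spectra of extensive observables. Condition (\ref{H}) excludes couplings that are only square summable, as in the Sherrington-Kirkpatrick model. For long-range systems we have not removed the exceptional energies, and the temperature jumps known in mean-field models \cite{barre} suggest that some must remain. We do not claim optimality for the rate in Theorem 2, or for the error of the shell-averaged relation.

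\appendix*
\section{Derivation of the Locality Bounds}

We prove (\ref{local}) with a standard Lieb-Robinson argument \cite{lieb,hastings}. Let $d_x(Y)=\|Y-\mathbb E_xY\|$. If $O$ acts on $X$, it commutes with $\mathbb E_XY$, and so
\begin{equation}
\|[O,Y]\|\le2\|O\|\sum_{x\in X}d_x(Y).
\label{a1}
\end{equation}
Let $H_x=\sum_{X\ni x}h_X$. The operator $Z(t)=(1-\mathbb E_x)Y(t)$ obeys
\[
\dot Z=i[H-H_x,Z]+i(1-\mathbb E_x)[H_x,Y(t)].
\]
The first term generates a norm-preserving flow. By (\ref{a1}), for $t\ge0$,
\[
d_x(Y(t))\le d_x(Y)+4\int_0^tdt'\sum_yJ_{xy}\,d_y(Y(t')),\qquad J_{xy}=\sum_{X\ni x,y}\|h_X\|,
\]
and negative times are treated in the same way. The row sums of $J$ are at most $k$. For $O_i=A_i$ or $B_i$, iteration gives $d_x(O_i(t))\le2\sum_{y\in X_i}(e^{4|t|J})_{xy}$. Each site lies in at most $k$ of the sets $X_i$, so (\ref{a1}) yields
\begin{equation}
\sum_i\|[O_i(t),B_j]\|\le C\Lambda(t),\qquad \Lambda(t)=e^{4k|t|}.
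\label{a2}
\end{equation}
For interactions of range $r$, the exponential series gives $(e^{4|t|J})_{xy}\le e^{4ek|t|-|x-y|/r}$. Together with $d_x(O_i(t))\le2$, this proves (\ref{a2}) with $\Lambda(t)=(1+|t|)^d$.

In both cases $\Lambda\ge1$ and $\Lambda(t'-t)\le\Lambda(t')\Lambda(t)$. By (\ref{norm}), we have $\|B_j^s\|\le1$. Expanding the commutator with (\ref{K}), we find
\[
\|[K,B_j(t)]\|\le\sum_{i,\pm}\Big(\|[B_i^\pm,B_j(t)]\|+\|[A_i,B_j(t)]\|\Big)\le C\Lambda(t).
\]
Integration against $|\hat f_{(s-1/2)\beta}(t)|$ gives $\|[K,B_j^s]\|\le C$. Finally, (\ref{H}) implies $\|[H,B_j]\|\le2k$ and $\|[H,[H,B_j]]\|\le8k^2$. These norms are unchanged by time evolution, so the same bounds hold for $B_j^s$.

\end{document}
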